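\documentclass[12pt,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\hK}{\widehat K}
\newcommand{\Ke}{K_{\alpha}^{edge}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Critical edge behavior in unitary random matrix ensembles
with a continuous external field}
\author{Claude}
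\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the ensembles $Z_{n,N}^{-1}|\det M|^{2\alpha}e^{-N\Tr V(M)}dM$,
$\alpha>-1/2$, when the equilibrium density of $V$ vanishes like a square root
at the origin. For real analytic and regular $V$, Its, Kuijlaars and
\"Ostensson showed that the correlation kernel has a double scaling limit
described by the Painlev\'e XXXIV equation. We remove both assumptions.
If $V$ has modulus of continuity $o(\log^{-2}(1/\eta))$, for instance if it is
locally H\"older continuous, then the limit holds if and only if
$V(x)=V(0)+V'(0)x+o(|x|^{3/2})$ at the origin. The modulus of continuity is
sharp. For an arbitrary continuous $V$ with this expansion, the nonzero scaling
limits as $n/N\to1$ are still exactly the Painlev\'e XXXIV kernels, and only the
critical value of $n$ may move. The case $\alpha=0$ gives the Airy kernel and
the Tracy-Widom law under the same conditions. The proofs combine potential
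theory with an extremal problem for entire functions.
\end{abstract}

\noindent{\em 2020 Mathematics Subject Classification}: 60B20, 42C05, 31A15, 33E17

\section{Introduction and statement of results}

\subsection{Unitary random matrix models}

Fix $\alpha>-1/2$. Throughout the paper $V:\R\to\R$ is a continuous function with
\begin{equation}\label{growth}
 V(x)/\log(x^2+1)\to+\infty\qquad\text{as }|x|\to\infty .
\end{equation}
Let $n\in\mathbb N$ and $N>0$, and draw an $n\times n$ Hermitian matrix from the
distribution $Z_{n,N}^{-1}|\det M|^{2\alpha}e^{-N\Tr V(M)}dM$. Its eigenvalues form a
determinantal point process with kernel
\[
 K_{n,N}(x,y)=|xy|^{\alpha}e^{-\frac N2(V(x)+V(y))}\sum_{j=0}^{n-1}p_{j,N}(x)p_{j,N}(y),
\]
where the $p_{j,N}$ are the orthonormal polynomials of the weight
$|x|^{2\alpha}e^{-NV(x)}$.

Let $\mu_V$ be the equilibrium measure, that is, the probability measure on $\R$
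minimizing $\iint\log|x-y|^{-1}d\mu\,d\mu+\int V d\mu$, and let $S$ be its support.
There is a constant $\ell$ such that
\[
 U(z)=\int\log|z-x|\,d\mu_V(x)+\ell,\qquad \Phi(x)=V(x)-2U(x)
\]
satisfy $\Phi\ge0$ on $\R$ and $\Phi=0$ on $S$. We always assume that the origin is a
soft right edge. By this we mean that $\mu_V$ has a density $\rho_V$ near $0$, which
vanishes for $x>0$, and that for some $c_1>0$
\begin{equation}\label{edge}
 \rho_V(x)\sim\frac{c_1}{\pi}|x|^{1/2}\qquad\text{as }x\to0-.
\end{equation}
The object of study is the rescaled kernel
\[
 \hK_{n,N}(x,y)=\frac1\tau K_{n,N}\Bigl(\frac x\tau,\frac y\tau\Bigr),
 \qquad \tau=(c_1N)^{2/3}.
\]
Limits of $\hK_{n,N}$ are understood to be uniform on compact subsets of
$(\R\setminus\{0\})^2$. When $n/N\to1$, it therefore makes no difference whether
one scales by $(c_1N)^{2/3}$ or by $(c_1n)^{2/3}$.

Its, Kuijlaars and \"Ostensson \cite{IKO} constructed kernels $\Ke(x,y;s)$, $s\in\R$,
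from the Lax pair of the Painlev\'e XXXIV equation. For $\alpha=0$ this is the Airy
kernel at $(x+s,y+s)$. Their main result \cite[Theorem 1.1]{IKO} assumes that $V$ is
real analytic and \emph{regular}: $\Phi>0$ off $S$, and $\rho_V$ is positive inside $S$
with square root behavior at every endpoint. It states that there is $c_2>0$ such that
\begin{equation}\label{limit}
 \hK_{n,N}(x,y)\to\Ke(x,y;s)
\end{equation}
pointwise, with $s=-c_2L$, whenever $n,N\to\infty$ and
\begin{equation}\label{scaling}
 n^{2/3}\Bigl(\frac nN-1\Bigr)\to L\in\R .
\end{equation}
If $S=[a,0]$, then $c_2=2|a|^{-1/2}c_1^{-1/3}$, see \cite[Section 2.5]{IKO}.

Later work on these kernels has added a jump at the singularity \cite{WXZ} and
computed gap probabilities \cite{XD}, always for analytic fields. For $\alpha=0$ the
analytic case is treated in \cite{DKMVZ,DG}. The weakest smoothness assumption that we
know of is that of McLaughlin and Miller \cite{MM}, who obtain the Airy kernel for
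regular $V$ with two Lipschitz continuous derivatives. Bourgade, Erd\H os and Yau
\cite{BEY} treat $\beta$-ensembles with regular one-interval $V\in C^4$. Levin and
Lubinsky \cite{LL2} allow non-analytic weights and show that the Airy limit is
equivalent to ratio asymptotics on the diagonal, which then remain to be verified.
In the bulk, conditions of a local nature have long been known to suffice
\cite{To2,LL1}. For a fixed measure, where the limit kernels are of a different kind,
there are even necessary and sufficient local conditions \cite{ELW}.

We show that the soft edge is a local matter too. Our hypotheses are the expansion
\begin{equation}\label{taylor}
 V(x)=V(0)+V'(0)x+o(|x|^{3/2})\qquad\text{as }x\to0,
\end{equation}
which concerns the single point $0$, and the condition that on every compact interval $I$
\begin{equation}\label{modulus}
 \sup_{x,y\in I,\ |x-y|\le\eta}|V(x)-V(y)|=o\Bigl(\frac1{\log^2(1/\eta)}\Bigr)
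 \qquad\text{as }\eta\to0 .
\end{equation}
Every locally H\"older continuous function satisfies \eqref{modulus}.

\begin{theorem}\label{thm1}
Suppose that $V$ satisfies \eqref{growth}, \eqref{edge} and \eqref{modulus}.
\begin{enumerate}
\item[\rm(a)] If \eqref{taylor} holds, then there are constants
$0<c_2^+\le c_2^-<\infty$ such that \eqref{limit} holds in the limit \eqref{scaling},
with $s=-c_2^+L$ if $L\ge0$ and $s=-c_2^-L$ if $L\le0$.
\item[\rm(b)] Conversely, if \eqref{limit} holds for some $s$ as $n=N\to\infty$, then
\eqref{taylor} holds.
\end{enumerate}
\end{theorem}

Nothing is assumed about $\mu_V$ away from the origin. It may be singular, $S$ may have
infinitely many components, and $\Phi$ may vanish outside $S$. The constants $c_2^\pm$
are expressed through Green functions in Subsection \ref{constants}. They coincide for
every real analytic $V$, regular or not, but they can differ for $V\in C^\infty$.
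To our knowledge the theorem is new also for $\alpha=0$.

\subsection{The model extremal problem}

Put $\theta(\zeta;s)=\frac23\zeta^{3/2}+s\zeta^{1/2}$, with principal branches. The real
part of $\theta$ is continuous on $\C$ and vanishes on $(-\infty,0]$. Let $\cH_s$ be the
space of entire functions $F$ such that
\[
 \|F\|_\alpha^2=\int_\R|F(\xi)|^2|\xi|^{2\alpha}d\xi<\infty,\qquad
 |F(\zeta)|\le C(1+|\zeta|)^Ce^{-\Re\theta(\zeta;s)}\quad(\zeta\in\C)
\]
for some $C=C(F)$, and define
\[
 \kappa(\zeta;s)=\sup\{|F(\zeta)|: F\in\cH_s,\ \|F\|_\alpha\le1\}.
\]
In our proofs this problem takes the place of the model Riemann-Hilbert problem of \cite{IKO}.

\begin{theorem}\label{thm2}
For every $s\in\R$ there is a unique entire function $\cK(\cdot,\cdot\,;s)$ on $\C^2$ with
$\cK(\zeta,\bar\zeta;s)=\kappa(\zeta;s)^2$. For real $x,y\ne0$ we have
$\Ke(x,y;s)=|xy|^\alpha\cK(x,y;s)$.
\end{theorem}

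For $\alpha=0$, compare the description in \cite{LLA} of the entire functions reproduced
by the Airy kernel.

\subsection{Arbitrary continuous fields}

The exponent in \eqref{modulus} cannot be improved.

\begin{theorem}\label{thm3}
There is a field $V$, real analytic near $0$ and satisfying \eqref{growth} and
\eqref{edge}, for which \eqref{modulus} holds with $O$ in place of $o$, and no subsequence
of $\hK_{N,N}$ converges to $\Ke(\cdot,\cdot\,;0)$.
\end{theorem}

The failure is only one of centering. Roughness of $V$ far from the origin can shift the
edge, and a single number records the shift. Fix a sufficiently small $\delta>0$ (see
\eqref{delta}), and put
\[
 \cA(f)=\frac1{\pi\sqrt\delta}\int_{-\pi}^{\pi}f(\delta e^{i\phi})\cos\frac\phi2\,d\phi,
 \qquad k_{n,N}(z)=\Bigl(\sum_{j=0}^{n-1}|p_{j,N}(z)|^2\Bigr)^{1/2},
\]
\begin{equation}\label{sdef}
 s_{n,N}=-\tau^{-1/2}\cA(\log k_{n,N}-NU).
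\end{equation}

\begin{theorem}\label{thm4}
Let $V$ be any continuous field satisfying \eqref{growth}, \eqref{edge} and \eqref{taylor}.
\begin{enumerate}
\item[\rm(a)] If $n/N\to1$ and $s_{n,N}\to s\in\R$, then \eqref{limit} holds.
\item[\rm(b)] Let $n/N\to1$. If $s_{n,N}\to+\infty$, then $\hK_{n,N}\to0$. If
$s_{n,N}\to-\infty$, then $\hK_{n,N}(x,x)\to+\infty$ for every $x\ne0$.
\item[\rm(c)] For every $s\in\R$ one can choose $n=n(N)$ so that $n/N\to1$ and $s_{n,N}\to s$.
\end{enumerate}
Thus the nonzero limits of $\hK_{n,N}$ along sequences with $n/N\to1$ are exactly the
kernels $\Ke(\cdot,\cdot\,;s)$, $s\in\R$.
\end{theorem}

\subsection{Overview of the rest of the paper}

Section \ref{sec2} contains the proofs of Theorems \ref{thm2} and \ref{thm4}. We first
show that, on the circle $|z|=\delta$, the function $\log k_{n,N}-NU$ agrees up to
$O(\log N)$ with a function of size $o(N)$ that is harmonic in the disc slit along the
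negative axis and vanishes on the slit. Only the coefficient of $\Re\sqrt z$ in this
function survives the rescaling, and it gives $s_{n,N}$. The maximum principle then yields
an upper bound for the kernel. A matching lower bound comes from a contour integral
that turns locally analytic functions into polynomials. It is used twice, first on
$|z|=\delta$ and then on the scale of the edge. The theorem of \cite{IKO} is used only for
a quadratic $V$, to identify the limit. Theorems \ref{thm1} and \ref{thm3} are proved in
Section \ref{sec3}. Section \ref{sec4} deals with the largest eigenvalue and the constants $c_2^\pm$.

The use of normal families and spaces of entire functions to prove universality goes back to
Lubinsky \cite{Lu}. Cronvall and Wennman \cite{CW} have treated edges of random normal
matrices by identifying the limit with the reproducing kernel of a space defined by a growth
bound, and our strategy is of the same type. Sources of individual tools are given where they appear.

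\section{Proof of Theorems \ref{thm2} and \ref{thm4}}\label{sec2}

In this section \eqref{growth} and \eqref{edge} are in force, while \eqref{taylor} and
\eqref{modulus} are assumed only where stated. The number $N$ is large and tends to infinity
along an arbitrary sequence, and positive constants $C,c$ do not depend on it. We write $\cP_n$ for the complex
polynomials of degree less than $n$, and $\|\cdot\|$ for the norm of
$L^2(|x|^{2\alpha}e^{-NV}dx)$. Then
\[
 k_{n,N}(z)=\max\{|P(z)|:P\in\cP_n,\ \|P\|\le1\},
\]
and $\log k_{n,N}$ is continuous and subharmonic. By a \emph{potential} we mean a function
$\int\log|z-x|\,d\sigma(x)+\mathrm{const}$, with $\sigma$ a finite positive measure of compact
support in $\R$. It is an increasing function of $|\Im z|$.

\subsection{Some preliminaries on equilibrium measures}

\paragraph{Behavior at the origin.}
Let $b=-\int x^{-1}d\mu_V(x)$. Then
\begin{equation}\label{Uexp}
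 U(z)=U(0)+b\Re z-\tfrac23c_1\Re z^{3/2}+o(|z|^{3/2})\qquad\text{as }z\to0 .
\end{equation}
Indeed, $U(z)-U(0)-b\Re z=\int(\log|1-z/x|+\Re z/x)\,d\mu_V(x)$, and the part of $\mu_V$ away
from $0$ contributes $O(|z|^2)$. In the rest we substitute $x=-|z|u$ and use \eqref{edge} and
\[
 \int_0^\infty\bigl(\log|1+z/u|-\Re z/u\bigr)u^{1/2}du=-\tfrac{2\pi}3\Re z^{3/2},
\]
where the integrands with $|z|=1$ are uniformly integrable.

By \eqref{Uexp}, $V(x)=2U(0)+2bx+o(|x|^{3/2})$ as $x\to0-$. Hence \eqref{taylor} is equivalent to
the same expansion as $x\to0+$, and also to $\Phi(x)\sim\frac43c_1x^{3/2}$ as $x\to0+$. We take
$\delta$ so small that $\mu_V$ has the density $\rho_V$ on $[-3\delta,3\delta]$, that
$\rho_V=0$ on $(0,3\delta]$, and that
\begin{equation}\label{delta}
 \tfrac14c_1|x|^{1/2}\le\rho_V(x)\le\tfrac12c_1|x|^{1/2}\ \text{ on }[-3\delta,0],\qquad
 \Phi(x)\ge c_1x^{3/2}\ \text{ on }[0,3\delta].
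\end{equation}
The inequality for $\Phi$ is required only when \eqref{taylor} is assumed.

\paragraph{The slit disc.}
Let $\Omega_r=\{|z|<r\}\setminus(-r,0]$. Suppose that $f$ is harmonic in $\Omega_r$ and tends to
$0$ at the slit, that $f(\bar z)=f(z)$, and that $|f|\le M$. Reflection in the variable $\sqrt z$
gives $f=\sum_{j\ge0}a_j\Re z^{j+1/2}$ with $|a_j|\le2Mr^{-j-1/2}$. Since
$|\Re z^{j+1/2}|\le(2j+1)|z|^j\Re\sqrt z$, we obtain for $|z|\le r/2$
\begin{equation}\label{slit}
 |f(z)|\le CM\Re\sqrt{z/r},\qquad |f(z)-a_0\Re\sqrt z|\le CM|z/r|\Re\sqrt{z/r},
\end{equation}
with an absolute constant $C$. If $r=\delta$ and $f$ is continuous up to the boundary, then
$a_0=\cA(f)$. The first estimate applies in particular to the harmonic measure of the circle $|z|=r$.

\paragraph{Varying the mass.}
We recall the following from \cite[Chapter I]{ST}, applied to the field $V/t$. For every $t>0$
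there is a continuous potential $W_t$ of a measure of mass $t$, with support $S_t$, such that
$W_t\le V/2$ on $\R$ with equality on $S_t$. We have $W_1=U$. By the maximum principle off $S_t$,
\begin{equation}\label{dom}
 u\text{ subharmonic in }\C,\quad u\le t\log|z|+O(1)\text{ at }\infty,\quad u\le V/2\text{ on }S_t
 \quad\Longrightarrow\quad u\le W_t .
\end{equation}
It follows that $W_t(z)$ is increasing and concave in $t$. In particular
\begin{equation}\label{Wlip}
 |W_t(z)-U(z)|\le2|t-1|\,(W_1-W_{1/2})(z)\le C|t-1|\log(2+|z|)\qquad(t\ge1/2),
\end{equation}
and the one-sided derivatives $G_\pm=\partial_t^\pm W_t|_{t=1}$ exist, with $G_+\le G_-$. We define
\begin{equation}\label{c2def}
 c_2^\pm=c_1^{-1/3}\cA(G_\pm).
\end{equation}

For a compact set $J\subset\R$ of positive capacity let $G_J$ be the Green function of
$\C\setminus J$ with pole at infinity. If $J$ is a finite union of intervals, let $J_r$ be its closed
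$r$-neighborhood in $\R$, and for $r_0>0$ put
\begin{equation}\label{beta}
 \beta=\frac1{r_0}\int_0^{r_0}G_{J_r}\,dr .
\end{equation}
Then $0\le\beta\le G_J$, and $\beta>0$ off $J$. The equilibrium density of $J_r$ is at most
$C\dist(x,\partial J_r)^{-1/2}$, so $\beta$ is the potential of a probability measure on $J_{r_0}$
with bounded density. Consequently, if $\mu_V\ge c\,dx$ on $J_{r_0}$, then $U-\eps\beta$ is a
potential of mass $1-\eps$ for small $\eps>0$.

Let $S^*=\{\Phi=0\}$, and let $S^\circ$ be the set of points that have a neighborhood on which
$\mu_V\ge c\,dx$ for some $c>0$. The next lemma is a version of results of Buyarov and Rakhmanov \cite{BR}.

\begin{lemma}\label{lem:G}
In $\C\setminus\R$ we have $G_+=G_{S^*}$, and $G_S\le G_-\le G_J$ for every finite union
$J\subset S^\circ$ of compact intervals. In particular $0<c_2^+\le c_2^-<\infty$.
\end{lemma}

\begin{proof}
For $t>1$ the function $W_t-U$ is subharmonic off $S^*$, nonpositive on $S^*$, and grows like
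$(t-1)\log|z|$. Hence it is at most $(t-1)G_{S^*}$. If a finite union $J$ of compact intervals contains $S^*$
in its interior, then $U+(t-1)G_J\le V/2$ on $\R$ for $t$ close to $1$, so $G_+\ge G_J$ by \eqref{dom}.
Letting $J$ decrease to $S^*$ gives $G_+=G_{S^*}$.

For $t<1$ the function $U-W_t$ is nonnegative, superharmonic off $S$, and grows like $(1-t)\log|z|$.
Hence it is at least $(1-t)G_S$. Finally, if $J\subset S^\circ$ and $r_0$, $1-t$ are small, then
$W_t\ge U-(1-t)\beta\ge U-(1-t)G_J$ by \eqref{dom}.
\end{proof}

\subsection{The model extremal problem}

The spaces $\cH_s$ decrease as $s$ increases. We need three more properties.

\begin{lemma}\label{lem:H}
\begin{enumerate}
\item[\rm(a)] If $F\in\cH_s$ and $\eps\in\R$, then $F(\cdot+\eps)\in\cH_{s+\eps}$. Moreover
$\|F(\cdot+\eps)-F\|_\alpha\to0$ as $\eps\to0$.
\item[\rm(b)] $\kappa(\zeta;s)>0$ for all $\zeta$, and $\kappa(x;s)\ge x^{-C}e^{-\theta(x;s)}$ for large $x>0$.
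\item[\rm(c)] For real $x$ we have $\kappa(x;s)\to\infty$ as $s\to-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\Re\theta(\zeta+\eps;s)=\Re\theta(\zeta;s+\eps)+O(1)$ on $\C$, uniformly for bounded
$\eps$ and $s$. The convergence in norm holds because $F$ is continuous and $|\xi+\eps|/|\xi|\to1$ at infinity.

(b) Recall that $|\Ai(\zeta)|\le Ce^{-\Re\theta(\zeta;0)}$ on $\C$. Hence $\cH_s$ contains
$\Ai(\zeta+s)/q(\zeta)$ for every polynomial $q$ of degree greater than $\alpha+1$ whose zeros are
distinct zeros of $\Ai(\cdot+s)$. Both claims follow.

(c) For $\varphi\in C_c^\infty(\R)$ put $F(\zeta)=\int\Ai(\zeta+u)\varphi(u)\,du$. The Fourier transform of
$\Ai$ is $e^{ik^3/3}$, so $\varphi\mapsto F|_\R$ extends to an automorphism of the Schwartz class. Also
$F\in\cH_s$ for $s\le\min\supp\varphi$. Thus $\bigcup_s\cH_s$ contains a dense subset of the Schwartz
class, and on that class $|F(x)|/\|F\|_\alpha$ is unbounded.
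\end{proof}

\subsection{Two lemmas on polynomials}

The first lemma places zeros at the quantiles of a measure, which is a classical device \cite{To1}.
Averaging over the offset of the quantiles gives a lower bound without loss.

\begin{lemma}\label{lem:disc}
Let $h$ be a continuous potential of mass $m$, and let $z_0\in\C$. There is a real polynomial $Q$ of degree
at most $\lceil m\rceil$ such that $|Q(z_0)|\ge e^{h(z_0)}$ and
\begin{equation}\label{disc}
 |Q(z)|\le\eta^{-1}(1+|z|+\eta)^2e^{h(z+i\eta)}\qquad\text{for all }\Im z\ge0,\ \eta>0 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $h=\int\log|z-x|\,d\sigma(x)$. Put $M(x)=\sigma((x,\infty))$, and let
$x(u)=\inf\{x:M(x)\le u\}$ for $0<u<m$. For $0<\gamma<1$ let $Q_\gamma$ be the monic polynomial whose
zeros are the points $x(\gamma+j)$, where $j\ge0$ is an integer with $\gamma+j<m$. Let $\nu_\gamma$ count
these zeros. Then $\nu_\gamma((x,\infty))=\lceil M(x)-\gamma\rceil$, and
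\begin{equation}\label{average}
 \int_0^1\log|Q_\gamma(z)|\,d\gamma=\int_0^m\log|z-x(u)|\,du=h(z).
\end{equation}
In the upper half-plane let $D(z)=\int\log(z-x)\,d(\nu_\gamma-\sigma)(x)$. Its imaginary part is bounded,
with boundary values $\pi(\lceil M-\gamma\rceil-M)\in[-\pi\gamma,\pi(1-\gamma)]$. So $R=e^{D+i\pi\gamma}$
has $\Im R\ge0$, and the Schwarz-Pick lemma gives $|R'/R|\le1/\Im z$. Therefore $|\Re D(z)-\Re D(i)|$ is at
most the hyperbolic distance from $z$ to $i$, which is at most $\log((1+|z|)^2/\Im z)$.

Put $Q=e^{h(i)}Q_\gamma/|Q_\gamma(i)|$. We have shown that $|Q(z)|\le(1+|z|)^2e^{h(z)}/\Im z$. Since the
zeros of $Q$ are real, $|Q(z)|\le|Q(z+i\eta)|$, and \eqref{disc} follows. By \eqref{average}, the mean of
$\log|Q(z_0)|$ over $\gamma$ is $h(z_0)$, so some $\gamma$ gives $|Q(z_0)|\ge e^{h(z_0)}$.
\end{proof}

The second lemma is a variant of Hermite's interpolation formula, in which the interpolation nodes depend
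on the variable of integration.

\begin{lemma}\label{lem:glue}
Let $Q$ be analytic in a neighborhood of $|z|\le r$, and suppose that $|Q|\le Mk_{n,N}$ on $|z|=r$. Then
\[
 |(1-z^2/r^2)Q(z)|\le\bigl(\|Q1_{[-r,r]}\|+6M\bigr)\,k_{n,N}(z)\qquad\text{for }|z|\le r/2 .
\]
\end{lemma}

\begin{proof}
Write $k=k_{n,N}$ and $\widetilde Q(z)=(1-z^2/r^2)Q(z)$. On the circle $|\lambda|=r$ we have
$|\widetilde Q(\lambda)|\le2Mk(\lambda)|\Im\lambda|/r$. The polynomial
$P_\lambda=\sum_{j<n}\overline{p_{j,N}(\lambda)}\,p_{j,N}/k(\lambda)$ has $\|P_\lambda\|=1$ and
$P_\lambda(\lambda)=k(\lambda)$. Define $P\in\cP_n$ by
\[
 P(z)=\frac1{2\pi i}\oint_{|\lambda|=r}\widetilde Q(\lambda)\,
 \frac{P_\lambda(\lambda)-P_\lambda(z)}{k(\lambda)(\lambda-z)}\,d\lambda .
\]
By Cauchy's formula, for $|z|\ne r$,
\[
 \widetilde Q(z)1_{|z|<r}-P(z)=\frac1{2\pi i}\oint_{|\lambda|=r}
 \frac{\widetilde Q(\lambda)}{k(\lambda)}\,\frac{P_\lambda(z)}{\lambda-z}\,d\lambda .
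\]
Since $\|P_\lambda/(\lambda-\cdot)\|\le1/|\Im\lambda|$, the right-hand side has norm at most $2M$. Hence
$\|P\|\le\|Q1_{[-r,r]}\|+2M$. For $|z|\le r/2$ the right-hand side has modulus at most $4Mk(z)$. Now use
$|P(z)|\le\|P\|k(z)$.
\end{proof}

\subsection{Estimates on the macroscopic scale}

Choose a compact interval $\Gamma\supset[-3\delta,3\delta]$ so large that
\begin{equation}\label{Gamma}
 W_2(x+iy)\le V(x)/2-\log(2+|x|)\qquad\text{for }x\in\R\setminus\Gamma,\ |y|\le1 .
\end{equation}
Then $S_t\subset\Gamma$ for $t\le2$. Let $\omega$ be the modulus of continuity of $V$ on $\Gamma+[-1,1]$.

\begin{lemma}\label{lem:global}
Let $N/2\le n\le2N$, $t=(n-1)/N$ and $0<\eta<1$. Then for all $z\in\C$
\[
 |\log k_{n,N}(z)-NW_t(z)|\le C\bigl(N\omega(\eta)+N\eta+\log(N/\eta)\bigr).
\]
\end{lemma}

\begin{proof}
Let $x\in\Gamma$, $I=[x-\eta,x]$ and $P\in\cP_n$. By Markov's inequality, $|P|\ge\frac12\max_I|P|$ on a
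subinterval of $I$ of length $l=\eta/(4n^2)$. The integral of $|x|^{2\alpha}$ over this subinterval is at
least $c\,l^{1+2|\alpha|}$. It follows that
\begin{equation}\label{nik}
 \log k_{n,N}(x)\le\tfrac N2V(x)+\tfrac N2\max_{y\in I}|V(y)-V(x)|+C\log(N/\eta).
\end{equation}
The upper bound now follows from \eqref{dom}.

For the lower bound apply Lemma \ref{lem:disc} to $NW_t$ and the point $z$. It gives $Q\in\cP_n$ with
$|Q(z)|\ge e^{NW_t(z)}$ and $|Q(x)|\le\eta^{-2}(2+|x|)^2e^{NW_t(x+i\eta^2)}$ on $\R$. For $x\in\Gamma$ write
$W_t(x+i\eta^2)$ as the Poisson integral of $W_t$ over $\R$. The difference $W_t(u)-V(x)/2$ is at most
$\omega(\eta)/2$ for $|u-x|\le\eta$, and at most $C\log(2+|u-x|)$ for all $u$. Hence
$W_t(x+i\eta^2)\le V(x)/2+\omega(\eta)/2+C\eta$. For $x\notin\Gamma$ use \eqref{Gamma}. We find
$\|Q\|\le C\eta^{-2}e^{N\omega(\eta)/2+CN\eta}$, and $k_{n,N}(z)\ge|Q(z)|/\|Q\|$ completes the proof.
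\end{proof}

\begin{corollary}\label{cor:s}
Assume \eqref{modulus} and \eqref{scaling}. Then $s_{n,N}\to-c_2^+L$ if $L\ge0$, and
$s_{n,N}\to-c_2^-L$ if $L\le0$.
\end{corollary}

\begin{proof}
Take $\eta=\exp(-\eps N^{1/3})$ in Lemma \ref{lem:global}. Then $N\omega(\eta)=o(N^{1/3})$. As $\eps>0$ is
arbitrary, $\log k_{n,N}=NW_t+o(N^{1/3})$ with $t=1+(L+o(1))N^{-2/3}$. So
$s_{n,N}=-c_1^{-1/3}N^{2/3}\cA(W_t-W_1)+o(1)$. By monotone convergence, the one-sided derivatives of
$\cA(W_t)$ at $t=1$ are $\cA(G_\pm)$.
\end{proof}

For a general continuous $V$ the error in Lemma \ref{lem:global} is only $o(N)$. Near the negative axis it
is much smaller.

\begin{lemma}\label{lem:circle}
If $n/N\to1$, then there are numbers $\eps_N\to0$ such that
\[
 |\log k_{n,N}(z)-NU(z)|\le\eps_NN\Re\sqrt z+C\log N\qquad\text{for }|z|=\delta .
\]
\end{lemma}

\begin{proof}
The function $d=\log k_{n,N}-NU$ is subharmonic in $\Omega_{2\delta}$. By Lemma \ref{lem:global} with $\eta=1/N$
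and \eqref{Wlip}, $d\le o(N)$ on $|z|=2\delta$. On $[-\frac52\delta,0]$ the field $V=2U$ is H\"older continuous
with exponent $1/2$, since $\rho_V$ is bounded. So \eqref{nik} with $\eta=N^{-2}$ gives $d\le C\log N$ on
$[-2\delta,0]$. The upper bound follows from the maximum principle and \eqref{slit}.

For the lower bound take $\beta$ as in \eqref{beta}, with $J=[-\frac32\delta,-\frac12\delta]$ and $r_0=\delta/4$.
Fix a small $\eps>0$, and apply Lemma \ref{lem:disc} to $h=N(U-\eps\beta)$ with $\eta=N^{-2}$. For large $N$ the
polynomial $Q$ belongs to $\cP_n$. If $x\in[-2\delta,0]$, then $U(x+i\eta)-U(x)\le C\eta$, so that
$h(x+i\eta)\le NV(x)/2+1$. For all other real $x$ we have $\beta(x+i\eta)\ge c\log(2+|x|)$, while
$U(x+i\eta)-U(x)\to0$ uniformly. Hence for these $x$ and large $N$,
\[
 h(x+i\eta)\le NV(x)/2-\tfrac12c\,\eps N\log(2+|x|).
\]
Therefore $\|Q\|\le CN^2$ for $N\ge N(\eps)$, with $C$ independent of $\eps$, and so
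$d\ge-\eps N\beta-C\log N$ on $\C$. On $|z|=\delta$ we have $\beta\le G_J\le C\Re\sqrt z$. Letting $\eps$ tend to
zero slowly with $N$ gives the claim.
\end{proof}

\begin{corollary}\label{cor:step}
If $n/N\to1$, then $0\le s_{n,N}-s_{n+1,N}\le CN^{-1/3}\log N$.
\end{corollary}

\begin{proof}
Let $|z_0|=\delta$, $\Re z_0<0$ and $\Im z_0=1/N$. Then $\Re\sqrt{z_0}=O(1/N)$, so Lemma \ref{lem:circle} gives
$k_{n+1,N}(z_0)\le N^Ck_{n,N}(z_0)$. Given $P\in\cP_{n+1}$ with $\|P\|\le1$, we can thus choose $P_1\in\cP_n$ with
$P_1(z_0)=P(z_0)$ and $\|P_1\|\le N^C$. Then $P=P_1+(z-z_0)P_2$, where $P_2\in\cP_n$ and
$\|P_2\|\le N\|P-P_1\|$. It follows that $k_{n,N}\le k_{n+1,N}\le N^{C+2}k_{n,N}$ on $|z|=\delta$.
\end{proof}

\subsection{Estimates at the edge}

\subsubsection{Rescaling}

We pass to the variable $\zeta=\tau z$. Put $T=\delta\tau$ and
\[
 u_N(\zeta)=N\bigl(U(\zeta/\tau)-U(0)-b\Re\zeta/\tau\bigr),\qquad v_N(\xi)=2u_N(\xi)+N\Phi(\xi/\tau).
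\]
By \eqref{Uexp}, $u_N\to-\frac23\Re\zeta^{3/2}$ locally uniformly on $\C$. Also $v_N\to0$ locally uniformly on
$(-\infty,0]$, and on all of $\R$ if \eqref{taylor} holds. To $P\in\cP_n$ we associate the entire function
\[
 F(\zeta)=\tau^{-\alpha-1/2}e^{-N(U(0)+b\zeta/\tau)}P(\zeta/\tau),\qquad
 \|F\|_N^2:=\int_\R|F|^2|\xi|^{2\alpha}e^{-v_N}d\xi=\|P\|^2 .
\]
These functions form a space $\mathcal X_N$. Let $F_j$ correspond to $p_{j,N}$, and put
\[
 \cK_N(\zeta,\zeta')=\sum_{j<n}F_j(\zeta)F_j(\zeta'),\qquad \kappa_N(\zeta)=\cK_N(\zeta,\bar\zeta)^{1/2}.
\]
Then $\kappa_N(\zeta)$ is the maximum of $|F(\zeta)|$ over the unit ball of $\mathcal X_N$, and
\begin{equation}\label{Khat}
 \hK_{n,N}(x,y)=|xy|^\alpha e^{-(v_N(x)+v_N(y))/2}\,\cK_N(x,y).
\end{equation}
Lemma \ref{lem:glue} remains true with $\kappa_N$ and $\|\cdot\|_N$ in place of $k_{n,N}$ and $\|\cdot\|$.

\subsubsection{The comparison function}

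\begin{proposition}\label{prop:h}
Let $n/N\to1$ and $s\in\R$. There are continuous functions $h_N$ on $|\zeta|\le T$, harmonic in $\Omega_T$, with the
following properties.
\begin{enumerate}
\item[\rm(a)] $h_N=v_N/2$ on $[-T,0]$, and $h_N\to-\Re\theta(\cdot\,;s)$ locally uniformly on $\C$.
\item[\rm(b)] On $|\zeta|=T$ we have $\log\kappa_N=h_N+(s-s_{n,N})\Re\sqrt\zeta+O(\log T)$.
\item[\rm(c)] In $|\zeta|<T$, the distribution $\frac1{2\pi}\Delta h_N$ is a measure $\sigma_N(\xi)d\xi$ on $(-T,0)$, and
\[
 \tfrac15|\xi|^{1/2}-|s||\xi|^{-1/2}\le\sigma_N(\xi)\le|\xi|^{1/2}+|s||\xi|^{-1/2}.
\]
\item[\rm(d)] If \eqref{taylor} holds, then $2h_N(\xi)-v_N(\xi)\le-\frac12\xi^{3/2}+2|s|\xi^{1/2}$ on $[0,T]$.
\end{enumerate}
\end{proposition}

\begin{proof}
On $|z|=\delta$, let $d^*$ be the function $d=\log k_{n,N}-NU$ truncated at the levels $\pm\eps_NN\Re\sqrt z$. By
Lemma \ref{lem:circle}, $d^*=d+O(\log N)$. Let $H$ solve the Dirichlet problem in $\Omega_\delta$ with boundary values
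$d^*$ on the circle and $0$ on the slit. By the maximum principle, $|H|\le\eps_NN\Re\sqrt z$. Put
$\widetilde H=H-\cA(d^*)\Re\sqrt z$. Then
\begin{equation}\label{Htilde}
 |\widetilde H(z)|\le C\eps_NN|z|\Re\sqrt z\qquad\text{for }|z|\le\delta .
\end{equation}
This follows from \eqref{slit} for $|z|\le\delta/2$, and from the bound on $H$ for $|z|\ge\delta/2$. We define
\[
 h_N(\zeta)=u_N(\zeta)+\widetilde H(\zeta/\tau)-s\Re\sqrt\zeta .
\]
Since $N\tau^{-3/2}=1/c_1$, the middle term is at most $C\eps_N|\zeta|\Re\sqrt\zeta$ in modulus. This gives (a), and
together with \eqref{delta} it gives (d). Part (b) follows from $\log\kappa_N-u_N=d(\zeta/\tau)+O(\log N)$ and
$\cA(d^*)=-\tau^{1/2}s_{n,N}+O(\log N)$.

For (c), the contribution of $u_N$ to $\sigma_N$ is $N\tau^{-1}\rho_V(\xi/\tau)$, which lies between $\frac14|\xi|^{1/2}$ and
$\frac12|\xi|^{1/2}$. Each of the other two terms vanishes on the slit and contributes $1/\pi$ times its normal derivative
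there. These contributions are $O(\eps_N|\xi|^{1/2})$, by \eqref{Htilde}, and $-\frac s{2\pi}|\xi|^{-1/2}$.
\end{proof}

\subsubsection{The upper bound}

Put $B(\zeta)=|\zeta|^{-\alpha-1/4}(1+1/\Re\sqrt\zeta)^{1/2}$.

\begin{proposition}\label{prop:upper}
Let $n/N\to1$ and $\liminf s_{n,N}\ge s$. Then the functions $\kappa_N$ are locally uniformly bounded on $\C$, and
\begin{equation}\label{upper1}
 \limsup\kappa_N(\zeta)\le B(\zeta)e^{-\Re\theta(\zeta;s)}\qquad\text{for }\zeta\notin(-\infty,0].
\end{equation}
If \eqref{taylor} holds, then $\limsup\kappa_N(\zeta)\le\kappa(\zeta;s)$ for all $\zeta\in\C$.
\end{proposition}

\begin{proof}
Take $h_N$ from Proposition \ref{prop:h} with a parameter $s'<s$. For $F\in\mathcal X_N$ with $\|F\|_N\le1$, put
\[
 \psi(\zeta)=\log|F(\zeta)|-h_N(\zeta)+(\alpha+\tfrac14)\log|\zeta| .
\]
In $\Omega_T$, the function $\log|F|-h_N$ is subharmonic and bounded above, and $\log|\zeta|$ is the Poisson integral of its
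boundary values. Hence $\psi(\zeta)\le\int\psi\,d\varpi_\zeta$, where $\varpi_\zeta$ is harmonic measure for $\Omega_T$.

On the circle, $\psi\le C\log T$ by Proposition \ref{prop:h}(b). For $|\zeta|\le T/2$, the circle has harmonic measure at most
$CT^{-1/2}\Re\sqrt\zeta$ by \eqref{slit}. On the slit, $e^{2\psi}=|F|^2e^{-v_N}|\xi|^{2\alpha+1/2}$. There $\varpi_\zeta$ is
dominated by the harmonic measure of $\C\setminus(-\infty,0]$, which is at most $|\xi|^{-1/2}d\xi/(\pi\Re\sqrt\zeta)$. By Jensen's
inequality,
\[
 \int_{\rm slit}\psi\,d\varpi_\zeta\le\frac12\log\Bigl(1+\int_{\rm slit}e^{2\psi}d\varpi_\zeta\Bigr)
 \le\frac12\log\Bigl(1+\frac1{\Re\sqrt\zeta}\Bigr).
\]
Taking the supremum over $F$, we find
\begin{equation}\label{upper2}
 \kappa_N(\zeta)\le B(\zeta)\exp\bigl(h_N(\zeta)+CT^{-1/2}\log T\,\Re\sqrt\zeta\bigr)
 \qquad\text{for }\zeta\in\Omega_{T/2}.
\end{equation}
Letting $N\to\infty$ and then $s'\to s$ gives \eqref{upper1}. Local boundedness follows from \eqref{upper2} and the
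sub-mean value inequality for $\log\kappa_N$, because $\log B$ is locally integrable in the plane.

Now assume \eqref{taylor} and fix $\zeta_0$. Choose $F_N\in\mathcal X_N$ with $\|F_N\|_N=1$ and
$|F_N(\zeta_0)|=\kappa_N(\zeta_0)$. Along a subsequence that realizes the upper limit, $F_N$ converges locally uniformly to an
entire function $F$. By Fatou's lemma $\|F\|_\alpha\le1$, and $|F|\le Be^{-\Re\theta(\cdot\,;s)}$ off the negative axis. For
$|\zeta|\ge2$, apply the sub-mean value inequality to $\log|F|$ on the circle with center $\zeta$ and radius $1/|\zeta|$.
On this circle $\Re\theta$ varies by $O(1)$. The mean of $\log B$ over it is $O(\log|\zeta|)$, since
$\Re\sqrt w\ge|\Im w|/(2|w|^{1/2})$. So $F\in\cH_s$, and $|F(\zeta_0)|\le\kappa(\zeta_0;s)$.
\end{proof}

\subsubsection{The lower bound}

\begin{proposition}\label{prop:lower}
Assume \eqref{taylor}. If $n/N\to1$ and $\limsup s_{n,N}\le s$, then
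$\liminf\kappa_N(\zeta)\ge\kappa(\zeta;s)$ for all $\zeta\in\C$.
\end{proposition}

\begin{proof}
Fix $\eps>0$, and take $h_N$ from Proposition \ref{prop:h} with the parameter $s+\eps$.

\medskip\noindent{\bf Step 1: A bound with polynomial loss.} We show that
\begin{equation}\label{lower1}
 \kappa_N(\zeta)\ge c(1+|\zeta|)^{-C}e^{h_N(\zeta)}\qquad\text{for }|\zeta|\le T/3 .
\end{equation}
By part (b) of Proposition \ref{prop:h}, $\kappa_N\ge T^{-C_0}e^{h_N}$ on $|\zeta|=T$ for some $C_0>0$. By part (c) we can fix $R_0\ge1$,
independent of $N$, so that
\[
 0\le\sigma_N(\xi)\le C|\xi|^{1/2}\ \text{ on }(-T,-R_0),\qquad
 m_N:=\int_{-R_0}^0\sigma_N(\xi)\,d\xi\ge C_0+|\alpha|+4 .
\]
The numbers $m_N$ are bounded. Let $g$ be the potential of $\sigma_N1_{(-T,-R_0)}d\xi$. There is an analytic function $f$ in
$|\zeta|<T$ with
\begin{equation}\label{split}
 g+\Re f=h_N-\int_{-R_0}^0\log|\zeta-\xi|\,\sigma_N(\xi)\,d\xi=h_N-m_N\log(1+|\zeta|)+O(1).
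\end{equation}
For $\Im\zeta>0$, the derivative of $g$ in the imaginary direction is $\pi$ times the Poisson integral of its density, so it is
at most $C|\zeta|^{1/2}$. Given $\zeta_0$ with $|\zeta_0|\le T/3$, Lemma \ref{lem:disc} with $\eta=1/(1+|\zeta|)$ therefore provides a
polynomial $Q_0$ with $|Q_0(\zeta_0)|\ge e^{g(\zeta_0)}$ and $|Q_0|\le C(1+|\zeta|)^3e^g$ on $\C$. By \eqref{split}, the function
$Q=Q_0e^f$ satisfies
\[
 |Q(\zeta_0)|\ge c(1+|\zeta_0|)^{-m_N}e^{h_N(\zeta_0)},\qquad |Q(\zeta)|\le C(1+|\zeta|)^{3-m_N}e^{h_N(\zeta)} .
\]
By parts (a) and (d) of Proposition \ref{prop:h}, $2h_N-v_N\le C$ on $[-T,T]$, and so $\|Q1_{(-T,T)}\|_N\le C$. By the choice of $m_N$
and continuity, $|Q|\le C\kappa_N$ on $|\zeta|=r$ if $r<T$ is close enough to $T$. Lemma \ref{lem:glue} now gives
$|Q(\zeta_0)|\le C\kappa_N(\zeta_0)$, which is \eqref{lower1}.

\medskip\noindent{\bf Step 2: Removal of the loss.} Let $F\in\cH_s$. For a large integer $m$ and $0<\lambda\le\eps/m$ define the entire function
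\[
 Q(\zeta)=F(\zeta+2\eps)\Bigl(\frac{\sinh\lambda\sqrt\zeta}{\lambda\sqrt\zeta}\Bigr)^m .
\]
We have $|w^{-1}\sinh w|\le e^{\Re w}\min(1,|w|^{-1})$ for $\Re w\ge0$. With Lemma \ref{lem:H}(a) this gives
\[
 |Q(\zeta)|\le C_\lambda(1+|\zeta|)^{C-m/2}e^{-\Re\theta(\zeta;s+\eps)},
\]
where the exponent $C$ does not depend on $m$ or $\lambda$. If $m$ is large enough, then \eqref{lower1} and
Proposition \ref{prop:h}(a) show that for every fixed $R\ge1$
\[
 \limsup_{N\to\infty}\ \max_{|\zeta|=R}|Q(\zeta)|/\kappa_N(\zeta)\le C'/R,
\]
with $C'$ independent of $R$. Also $\limsup\|Q1_{[-R,R]}\|_N\le\|Q\|_\alpha$, since $v_N\to0$. Apply Lemma \ref{lem:glue} with $r=R$,
let $N\to\infty$, and then let $R\to\infty$. The result is
\[
 |Q(\zeta)|\le\|Q\|_\alpha\liminf\kappa_N(\zeta)\qquad\text{for all }\zeta\in\C .
\]
As $\lambda\to0$, $Q$ tends to $F(\cdot+2\eps)$ pointwise, and also in the norm $\|\cdot\|_\alpha$ by dominated convergence. Finally let
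$\eps\to0$ and use Lemma \ref{lem:H}(a). We obtain $|F(\zeta)|\le\|F\|_\alpha\liminf\kappa_N(\zeta)$, as required.
\end{proof}

\subsection{Completion of the proofs of Theorems \ref{thm2} and \ref{thm4}}

Assume \eqref{taylor}, $n/N\to1$ and $s_{n,N}\to s$. By Propositions \ref{prop:upper} and \ref{prop:lower},
$\kappa_N\to\kappa(\cdot\,;s)$ pointwise. Since $|\cK_N(\zeta,\zeta')|\le\kappa_N(\zeta)\kappa_N(\zeta')$, the $\cK_N$ form a normal family
on $\C^2$. An entire function of $(\zeta,\zeta')$ is determined by its values for $\zeta'=\bar\zeta$. Hence $\cK_N$ converges locally
uniformly to an entire function $\cK(\cdot,\cdot\,;s)$ with $\cK(\zeta,\bar\zeta;s)=\kappa(\zeta;s)^2$, and this function does not depend on
$V$. By \eqref{Khat},
\begin{equation}\label{univ}
 \hK_{n,N}(x,y)\to|xy|^\alpha\cK(x,y;s).
\end{equation}

Consider now $V_0(x)=2(x+1)^2$. Here $S=S^*=[-2,0]$, $S^\circ=(-2,0)$ and $c_1=2^{3/2}$. Lemma \ref{lem:G} gives $G_\pm=G_{[-2,0]}$. Since
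$G_{[-2,0]}(x)\sim\sqrt{2x}$ as $x\to0+$, we have $\cA(G_\pm)=\sqrt2$ and $c_2^\pm=1$. Given $s\in\R$, take the limit \eqref{scaling}
with $L=-s$. Then $s_{n,N}\to s$ by Corollary \ref{cor:s}, so \eqref{univ} holds. For this field the constant $c_2$ of \cite{IKO} is also
$1$, and so the limit equals $\Ke(x,y;s)$. This proves Theorem \ref{thm2}, and then \eqref{univ} proves Theorem \ref{thm4}(a). For later
use we note that \eqref{upper1} for $V_0$ and Lemma \ref{lem:H}(b) give
\begin{equation}\label{distinct}
 \log\kappa(x;s)=-\tfrac23x^{3/2}-sx^{1/2}+O(\log x)\qquad\text{as }x\to+\infty .
\end{equation}
In particular, different values of $s$ give different kernels.

We turn to Theorem \ref{thm4}(b). If $s_{n,N}\to+\infty$, then \eqref{upper1} holds for every $s$, so every limit function of the normal
family $\cK_N$ is zero. If $s_{n,N}\to-\infty$, then Proposition \ref{prop:lower} holds for every $s$, and $\kappa_N(x)\to\infty$ by
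Lemma \ref{lem:H}(c). In both cases the claim follows from \eqref{Khat}.

For part (c), note that $\cA(W_t-U)$ is increasing and concave in $t$, with positive right derivative at $t=1$. Thus it has the sign of
$t-1$. If $n/N\to t\in(\frac12,2)$, then Lemma \ref{lem:global} gives $\tau^{1/2}s_{n,N}/N\to-\cA(W_t-U)$. So $s_{n,N}\to+\infty$ if $t<1$, and
$s_{n,N}\to-\infty$ if $t>1$. Moreover $s_{n,N}$ decreases in $n$. Let $n(N)$ be the least $n$ with $s_{n,N}\le s$. Then $n(N)/N\to1$, and
$s_{n(N),N}\to s$ by Corollary \ref{cor:step}. \qed

\section{Proof of Theorems \ref{thm1} and \ref{thm3}}\label{sec3}

\subsection{Proof of Theorem \ref{thm1}}

Part (a) follows from Lemma \ref{lem:G}, Corollary \ref{cor:s} and Theorem \ref{thm4}(a).

For part (b) let $n=N$. Corollary \ref{cor:s} gives $s_{N,N}\to0$, so the $\cK_N$ form a normal family by the first part of
Proposition \ref{prop:upper}. Neither of these results uses \eqref{taylor}. On the negative axis $v_N\to0$. By \eqref{Khat} and the
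hypothesis, every limit function of the $\cK_N$ therefore agrees with $\cK(x,x;s)$ at the points $(x,x)$ with $x<0$. By analyticity it does so
for all real $x$. Hence $\cK_N(x,x)\to\cK(x,x;s)$ uniformly on $[1,2]$, and the limit is positive by Lemma \ref{lem:H}(b). Using
\eqref{Khat} and the hypothesis once more, we find that
\[
 v_N(\xi)=N\bigl(V(\xi/\tau)-2U(0)-2b\xi/\tau\bigr)\to0\qquad\text{uniformly on }[1,2].
\]
The intervals $[1/\tau,2/\tau]$, $N\in\mathbb N$, cover a right neighborhood of $0$. So $V(x)=2U(0)+2bx+o(x^{3/2})$ as $x\to0+$, which is
equivalent to \eqref{taylor}. \qed

\subsection{Proof of Theorem \ref{thm3}}

We put half of the equilibrium measure on a Cantor set, and let $V$ rise steeply away from this set. The weight is then too small to keep all
the predicted eigenvalues there.

Let $\mu_0$ be the equilibrium measure of $V_0(x)=2(x+1)^2$, and let $\Phi_0$ be the corresponding function $\Phi$. Let $E\subset[2,3]$ be
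the middle thirds Cantor set, and let $\nu$ be its natural probability measure. Define
\[
 U(z)=\frac12\int\log|z-x|\,d(\mu_0+\nu)(x),\qquad V=2U+\tfrac12\chi\Phi_0,
\]
where $\chi=0$ on $E$, $\chi(x)=\log^{-2}(1/\dist(x,E))$ if $0<\dist(x,E)\le1/e$, and $\chi=1$ elsewhere.

The potentials of $\mu_0$ and $\nu$ are H\"older continuous with exponent $1/2$, and $\chi$ has modulus of continuity
$O(\log^{-2}(1/\eta))$. So $V$ has the required modulus of continuity, and it satisfies \eqref{growth}. Since $V\ge2U$ with equality on
$[-2,0]\cup E$, its equilibrium measure is $\frac12(\mu_0+\nu)$, and \eqref{edge} holds. For $x<1$ we have
$V(x)=(x+1)^2+\int\log|x-y|\,d\nu(y)+\mathrm{const}$, which is real analytic. Thus Theorem \ref{thm4} applies.

Let $\mathcal G$ be the Green potential of $\nu$ in $\C\setminus[-2,0]$. It vanishes on $[-2,0]$, is positive elsewhere, and is bounded and
H\"older continuous with exponent $1/2$. We have $\frac1{2\pi}\Delta\mathcal G=\hat\nu-\nu$, where $\hat\nu$ is the balayage of $\nu$ onto
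$[-2,0]$. Take $\beta$ as in \eqref{beta}, with $J=[-\frac32,-\frac12]$ and $r_0=\frac14$. For $a>0$ and large $N$, the function
\[
 h=NU+aN^{1/3}\mathcal G-\beta
\]
is a potential of mass $N-1$. For a given $z$, Lemma \ref{lem:disc} with $\eta=N^{-2}$ gives $Q\in\cP_N$ with $|Q(z)|\ge e^{h(z)}$ and
\begin{equation}\label{example}
 |Q(x)|^2e^{-NV(x)}\le CN^4(2+|x|)^4\exp\bigl(2aN^{1/3}\mathcal G(x)-\tfrac N2\chi(x)\Phi_0(x)\bigr),\qquad x\in\R .
\end{equation}

Let $d(x)=\dist(x,[-2,0])$. Then $\mathcal G\le Cd^{1/2}$ and $\Phi_0\ge cd^{3/2}$. So where $\chi=1$, the exponent in \eqref{example} is at
most $C-cNd^{3/2}$. Up to a null set, the rest of the line is covered by the sets $E_j=\{e^{-j-1}<\dist(x,E)\le e^{-j}\}$, $j\ge1$. The set
$E_j$ has length at most $Ce^{-j/3}$, and on it $\chi\Phi_0\ge c/j^2$. Since $j/6+cN/j^2\ge c'N^{1/3}$, the contribution of these sets to
$\|Q\|^2$ is at most
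\[
 CN^4e^{C_1aN^{1/3}}\sum_{j\ge1}e^{-j/3-cN/j^2}\le CN^4e^{(C_1a-c')N^{1/3}},
\]
where $C_1=2\max\mathcal G$ and $c'>0$ does not depend on $a$. Fix $a=c'/C_1$. Then $\|Q\|\le CN^2$, and therefore
$\log k_{N,N}\ge NU+aN^{1/3}\mathcal G-C\log N$ on $|z|=\delta$. By \eqref{sdef},
\[
 \limsup_{N\to\infty}s_{N,N}\le-a\,c_1^{-1/3}\cA(\mathcal G)<0 .
\]
Every subsequence thus has a further subsequence along which $s_{N,N}$ tends to a limit in $[-\infty,0)$. By Theorem \ref{thm4} and
\eqref{distinct}, $\hK_{N,N}$ does not converge to $\Ke(\cdot,\cdot\,;0)$ along it. \qed

\section{Concluding remarks}\label{sec4}

\subsection{The largest eigenvalue}

The estimates of Section \ref{sec2} also control the tail of the kernel.

\begin{corollary}
In the situation of Theorem {\rm\ref{thm1}(a)} or Theorem {\rm\ref{thm4}(a)}, assume that $\Phi(x)>0$ for all $x>0$. Then the largest
eigenvalue satisfies, for every $r\in\R$,
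\[
 \mathbb P(\tau\lambda_{\max}\le r)\to\det\bigl(1-\Ke(\cdot,\cdot\,;s)\bigr)_{L^2(r,\infty)} .
\]
\end{corollary}

\begin{proof}
On bounded sets $\hK_{n,N}(\xi,\xi)\le C|\xi|^{2\alpha}$. For $1\le\xi<T/2$ we have $\hK_{n,N}(\xi,\xi)\le Ce^{-c\xi^{3/2}}$, by \eqref{upper2} and
Proposition \ref{prop:h}(d). For $x\ge\delta/2$ we have $\Phi(x)\ge c\log(2+x)$, so Lemma \ref{lem:global} and \eqref{Wlip} give
$K_{n,N}(x,x)\le(2+x)^{-cN}$. The probability of an eigenvalue beyond $\delta/2$ therefore tends to zero. The probability that there is no
rescaled eigenvalue in $(r,T/2)$ is given by a Fredholm series. Its limit is found by dominated convergence, using Hadamard's inequality
$\det(\hK_{n,N}(\xi_i,\xi_j))\le\prod_i\hK_{n,N}(\xi_i,\xi_i)$.
\end{proof}

For $\alpha=0$ and $n=N$, this gives the Tracy-Widom law for every locally H\"older continuous $V$ that satisfies \eqref{growth},
\eqref{edge}, \eqref{taylor}, and $\Phi>0$ on $(0,\infty)$.

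\subsection{The constants $c_2^\pm$}\label{constants}

Assume \eqref{taylor}. Then $S^*$ meets $[-3\delta,3\delta]$ exactly in $[-3\delta,0]$, and Lemma \ref{lem:G} and \eqref{c2def} give
\[
 c_2^+=c_1^{-1/3}\lim_{x\to0+}\frac{G_{S^*}(x)}{\sqrt x}.
\]
If $S^*\setminus S^\circ$ has capacity zero, then $G_J$ decreases to $G_{S^*}$ as $J$ exhausts $S^\circ$, and so $c_2^-=c_2^+$. For real analytic
$V$ the set $S^*\setminus S^\circ$ is finite \cite{DKM,DKMVZ}. Hence \cite[Theorem 1.1]{IKO} holds as stated for every real analytic $V$ satisfying
\eqref{growth} and \eqref{edge}, with no regularity assumption.

The constants can differ for smooth fields. Let $V=V_0-\chi\Phi_0$, where now $\chi\in C_c^\infty(1,4)$, $0\le\chi\le1$, and $\chi=1$ on $[2,3]$.
Then $\mu_V=\mu_0$ and $c_2^-=1$. But $S^*\supset[-2,0]\cup[2,3]$, so $G_{S^*}<G_S$ off the real line, and $c_2^+<1$.

\subsection{The condition on the density}

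We have kept the pointwise condition \eqref{edge} of \cite{IKO} as the definition of a soft edge, and we do not claim that it is necessary. It
enters the proofs only through the expansion \eqref{Uexp} and through bounds of the form \eqref{delta}. A characterization of the limit
\eqref{limit} with no prior assumption on $\mu_V$ near the origin remains open.

\begin{thebibliography}{99}
\bibitem{BEY} P. Bourgade, L. Erd\H os, and H.-T. Yau, Edge universality of beta ensembles,
Comm. Math. Phys. 332 (2014), 261--353.
\bibitem{BR} V.S. Buyarov and E.A. Rakhmanov, Families of equilibrium measures in an external field on the real axis,
Sb. Math. 190 (1999), 791--802.
\bibitem{CW} J. Cronvall and A. Wennman, A direct approach to soft and hard edge universality for random normal matrices,
arXiv:2511.18628.
\bibitem{DG} P. Deift and D. Gioev, Universality at the edge of the spectrum for unitary, orthogonal and symplectic ensembles of random
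matrices, Comm. Pure Appl. Math. 60 (2007), 867--910.
\bibitem{DKM} P. Deift, T. Kriecherbauer, and K.T-R McLaughlin, New results on the equilibrium measure for logarithmic potentials in the
presence of an external field, J. Approx. Theory 95 (1998), 388--475.
\bibitem{DKMVZ} P. Deift, T. Kriecherbauer, K.T-R McLaughlin, S. Venakides, and X. Zhou, Uniform asymptotics for polynomials orthogonal with
respect to varying exponential weights and applications to universality questions in random matrix theory,
Comm. Pure Appl. Math. 52 (1999), 1335--1425.
\bibitem{ELW} B. Eichinger, M. Luki\'c, and H. Woracek, Necessary and sufficient conditions for universality limits, arXiv:2409.18045.
\bibitem{IKO} A.R. Its, A.B.J. Kuijlaars, and J. \"Ostensson, Critical edge behavior in unitary random matrix ensembles and the thirty fourth
Painlev\'e transcendent, Int. Math. Res. Not. 2008, rnn017; arXiv:0704.1972.
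\bibitem{LL1} E. Levin and D.S. Lubinsky, Universality limits in the bulk for varying measures, Adv. Math. 219 (2008), 743--779.
\bibitem{LLA} E. Levin and D.S. Lubinsky, On the Airy reproducing kernel, sampling series, and quadrature formula,
Integral Equations Operator Theory 63 (2009), 427--438.
\bibitem{LL2} E. Levin and D.S. Lubinsky, Universality limits at the soft edge of the spectrum via classical complex analysis,
Int. Math. Res. Not. 2011, no. 13, 3006--3070.
\bibitem{Lu} D.S. Lubinsky, Universality limits in the bulk for arbitrary measures on compact sets, J. Anal. Math. 106 (2008), 373--394.
\bibitem{MM} K.T-R McLaughlin and P.D. Miller, The $\bar\partial$ steepest descent method for orthogonal polynomials on the real line with
varying weights, Int. Math. Res. Not. 2008, rnn075; arXiv:0805.1980.
\bibitem{ST} E.B. Saff and V. Totik, Logarithmic Potentials with External Fields, Springer, 1997.
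\bibitem{To1} V. Totik, Weighted Approximation with Varying Weight, Lecture Notes in Math. 1569, Springer, 1994.
\bibitem{To2} V. Totik, Asymptotics for Christoffel functions with varying weights, Adv. Appl. Math. 25 (2000), 322--351.
\bibitem{WXZ} X.-B. Wu, S.-X. Xu, and Y.-Q. Zhao, Gaussian unitary ensemble with boundary spectrum singularity and $\sigma$-form of the
Painlev\'e II equation, arXiv:1706.03174.
\bibitem{XD} S.-X. Xu and D. Dai, Tracy-Widom distributions in critical unitary random matrix ensembles and the coupled Painlev\'e II system,
arXiv:1708.06113.
\end{thebibliography}

\end{document}
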